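\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Thermodynamic Skewness Relation for Markov Steady States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The detailed fluctuation theorem (DFT) gives a lower bound for the skewness $\gamma$ of the entropy production $\Sigma$. That bound is negative for every nonzero mean, and its magnitude grows exponentially with the mean. We prove that steady states of Markov jump processes and overdamped diffusions obey a much stronger relation, at any observation time. The skewness is nonnegative for $\av{\Sigma}\le 3/2$, and a negative skewness requires $\av{\Sigma}>3/2+27\gamma^2/2$, where the coefficient $27/2$ is optimal. Both statements follow from a third-order uncertainty relation that holds for every current. As an application, we show that a motor with a dormant state approaches the bound at large dissipation.
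\end{abstract}
\maketitle

{\bf \emph{Introduction -}}
The entropy $\Sigma$ produced by a small system during a time $t$ is a random variable. In a steady state, its distribution obeys the strong Detailed Fluctuation Theorem (DFT) \cite{Seifert2012},
\begin{equation}
\label{DFT}
p(\Sigma)=e^{\Sigma}\,p(-\Sigma).
\end{equation}
This symmetry implies $\av{\Sigma}\ge0$. It also gives tight bounds for the variance of currents \cite{Merhav2010,Timpanaro2019,Ray2023} and for the moment generating function \cite{Salazar2023}.

More can be said if the steady state is that of a continuous-time Markov process. In that case every current $J$ satisfies the Thermodynamic Uncertainty Relation (TUR) \cite{Barato2015,Gingrich2016,Pietzonka2017,Horowitz2017},
\begin{equation}
\label{TUR}
\av{\Sigma}\av{\delta J^2}\ge 2\av{J}^2,
\end{equation}
where $\delta J:=J-\av{J}$. In particular, $\sigma^2:=\av{\delta\Sigma^2}$ is at least $2\av{\Sigma}$, whereas the DFT alone lets it decay exponentially with $\av{\Sigma}$.

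For the skewness $\gamma:=\av{\delta\Sigma^3}/\sigma^3$, Salazar \cite{Salazar2022} proved that the DFT implies
\begin{equation}
\label{old}
\gamma\ge-2\sinh\big(g(\av{\Sigma})/2\big),
\end{equation}
with $g$ the inverse of $x\tanh(x/2)$ on $x\ge0$. A two-point distribution saturates (\ref{old}), so a better bound in terms of the mean must use the dynamics.

The dynamical results we know of concern other quantities or narrower classes of systems. Wampler and Barato conjectured bounds on the skewness of first passage times in unicyclic networks \cite{Wampler2022}. Ptaszy\'nski gave bounds on the skewness and kurtosis of steady-state currents in several classes of transport models \cite{Ptaszynski2022}. Delvenne and Van Brandt related variance and skewness in nonlinear devices \cite{Delvenne2022}, and Bebon and Godec bounded the tails of currents \cite{Bebon2026}. The closest in approach is the work of Pigolotti \emph{et al.}\ \cite{Pigolotti2017}, who identified $\sigma^2-2\av{\Sigma}$ for diffusions as the variance of an entropic time.

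In this paper, we obtain the Markov counterpart of (\ref{old}). For any steady state of a finite Markov jump process, or of a smooth overdamped diffusion on a torus, and any $t$, we show that
\begin{equation}
\label{TSR}
\gamma\ge-\sqrt{\frac{2}{27\av{\Sigma}}}\;\max\Big\{\av{\Sigma}-\frac32,\,0\Big\}.
\end{equation}
This is the exact minimum of $\gamma$ for $\av{\Sigma}\le3/2$, and its distance from the exact infimum tends to zero as $\av{\Sigma}\to\infty$. It assigns a thermodynamic cost to negative skewness,
\begin{equation}
\label{cost}
\gamma<0\quad\Longrightarrow\quad\av{\Sigma}>\frac32+\frac{27}{2}\gamma^2 .
\end{equation}
When the variance is also known, we have the finer bound
\begin{equation}
\label{third}
\av{\delta\Sigma^3}\ge\big(\sigma^2-2\av{\Sigma}\big)\Big(\frac{\sigma^2}{\av{\Sigma}}-\av{\Sigma}-\frac12\Big).
\end{equation}
This is the case $J=\Sigma$ of our main result, a third-order uncertainty relation for an arbitrary current:
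\begin{equation}
\label{main}
\Big\langle\Big(\Sigma+\frac12\Big)\delta J^2\Big\rangle\ge2\av{J}^2+\frac{\big(\av{\delta\Sigma\,\delta J}-\av{J}\big)^2}{\av{\Sigma}} .
\end{equation}

We first prove (\ref{main}) by writing its left side as a squared norm, and deduce (\ref{TSR})--(\ref{third}). We then compare with (\ref{old}) and work out three examples. They show how tight the bounds are and that the DFT and the TUR together do not imply them. Two moment identities and the case of diffusions are treated in the Appendix.

{\bf \emph{Formalism -}}
Consider an irreducible jump process on a finite set, with rates $k_{ij}$ from $i$ to $j$, where $k_{ij}>0$ if and only if $k_{ji}>0$. It starts in its stationary distribution $\pi$. Let $q_{ij}:=\pi_ik_{ij}$ and $F_{ij}:=\ln(q_{ij}/q_{ji})$. A current $J$ is the sum of increments $d_{ij}=-d_{ji}$ over the jumps in $[0,t]$, and $\Sigma$ is the current with $d=F$. We write $m:=\av{\Sigma}$ and assume $m>0$ throughout.

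Given that the state at time $u$ is $i$, let $\alpha_i(u)$ and $\beta_i(u)$ be the means of the parts of $J$ accumulated after and before $u$. Define the antisymmetric quantities
\begin{equation}
X^+_{ij}:=d_{ij}+\alpha_j-\alpha_i,\qquad X^-_{ij}:=d_{ij}+\beta_i-\beta_j .
\end{equation}
With a dot for $\partial_u$, the Kolmogorov equations read
\begin{equation}
\label{kolmogorov}
\pi_i\dot\alpha_i=-\sum_jq_{ij}X^+_{ij},\qquad \pi_j\dot\beta_j=\sum_iq_{ij}X^-_{ij},
\end{equation}
with $\alpha(t)=\beta(0)=0$.

For $J=\Sigma$ we denote $\alpha$ and $\beta$ by $A$ and $B$. Since $q_{ij}F_{ij}\ge q_{ij}-q_{ji}$, stationarity gives $\sum_jq_{ij}F_{ij}\ge0$ and $\sum_iq_{ij}F_{ij}\ge0$. These sums are the source terms for $A$ and $B$ in (\ref{kolmogorov}), and each family adds up to $m/t>0$. By irreducibility, $A_i(u)>0$ for $u<t$ and $B_i(u)>0$ for $u>0$.

To have a chain rule available, we replace each edge by an interval, in the spirit of the metric graphs used for reversible walks \cite{Lupu2016}. Orient each edge $(i,j)$ and give it a coordinate $z\in[0,1]$, with $z=0$ at $i$. We drop the edge indices on $F$, $d$ and $X^\pm$, and use a prime for $\partial_z$. The edge has weight $w:=(q_{ij}-q_{ji})/F>0$, with $w:=q_{ij}$ if $F=0$. We extend $\alpha$ and $\beta$ continuously from the endpoints by requiring
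\begin{equation}
\label{edge}
\xi_\pm'=\mp F\xi_\pm,\qquad \xi_+:=d+\alpha',\quad \xi_-:=d-\beta'.
\end{equation}
Since $\int_0^1\xi_\pm\dd z=X^\pm$, the extension is unique and satisfies
\begin{equation}
\label{ends}
\begin{aligned}
w\xi_+(0)&=q_{ij}X^+,& w\xi_+(1)&=q_{ji}X^+,\\
w\xi_-(0)&=q_{ji}X^-,& w\xi_-(1)&=q_{ij}X^-.
\end{aligned}
\end{equation}
For $J=\Sigma$, Eq.~(\ref{edge}) gives $(e^{Fz}A')'\le0$ and $(e^{-Fz}B')'\le0$, so $A$ and $B$ take their minima at the endpoints. Hence $A,B\ge0$ and $W:=A+B>0$ on every edge and for all $u\in[0,t]$.

Now define the integral
\begin{equation}
\I[f]:=\int_0^t\dd u\sum_{\rm edges}w\int_0^1 f\,\dd z .
\end{equation}
If $f$ is smooth on each edge and continuous at the vertices, then
\begin{equation}
\label{null}
\I[Ff']=0,
\end{equation}
because $\sum_{\rm edges}(q_{ij}-q_{ji})(f_j-f_i)=0$ in a steady state. In particular,
\begin{equation}
\label{first}
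\av{J}=\I[Fd]=\I[F\xi_\pm],\qquad m=\I[F^2].
\end{equation}

For a constant $c$, let $H:=J-c$ and $y:=\alpha+\beta-c$, so that $y'=\xi_+-\xi_-$. We also set
\begin{equation}
r_+:=\frac{A'}{W},\qquad r_-:=-\frac{B'}{W},\qquad \zeta_\pm:=\xi_\pm-yr_\pm .
\end{equation}
For an expression $f$ containing $\xi$, $r$ or $\zeta$, we average over the two signs by
\begin{equation}
\M[f]:=\I\Big[\frac{B}{W}f_++\frac{A}{W}f_-\Big].
\end{equation}
The weights are nonnegative and sum to one. In the Appendix we prove that, for every $c$,
\begin{align}
\label{mom3}
\av{\Sigma H^2}&=\M[F^2y^2+2W\xi^2]+2\I[Fy(\xi_++\xi_-)],\\
\label{mom2}
\av{H^2}&=\M[F^2y^2/W+2\zeta^2].
\end{align}
Differentiating in $c$, with $\partial_cy=-1$ and $\partial_c\zeta=r$, and using (\ref{first}), we get
\begin{align}
\label{d1}
\av{\Sigma H}&=\M[F^2y]+2\av{J},\\
\label{d2}
\av{H}&=\M[F^2y/W-2r\zeta],\\
\label{d3}
1&=\M[F^2/W+2r^2].
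\end{align}

Let $R:=A/W$. Then $(Br_++Ar_-)/W=R'$ and $(B\xi_++A\xi_-)/W=\xi_+-Ry'$. Therefore (\ref{null}) gives
\begin{align}
\label{n1}
\M[Fr]&=\I[FR']=0,\\
\label{n2}
\M[F\zeta]&=\I[F\xi_+-F(Ry)']=\av{J},\\
\M[Fy(\xi+\zeta)]&=\I[2Fy\xi_+-F(Ry^2)']\nonumber\\
\label{n3}
&=\I[Fy(\xi_++\xi_-)],
\end{align}
where the last step also uses $\I[Fyy']=0$. We insert (\ref{n3}) in (\ref{mom3}) and add one half of (\ref{mom2}). The result is a sum of squares,
\begin{equation}
\label{squares}
\Big\langle\Big(\Sigma+\frac12\Big)H^2\Big\rangle
=\M\Big[(Fy+\zeta)^2+2W\Big(\xi+\frac{Fy}{2W}\Big)^2\Big].
\end{equation}

Consider pairs of functions with the positive semidefinite product $(U_1,T_1)\cdot(U_2,T_2):=\M[U_1U_2+2WT_1T_2]$, and define
\begin{equation}
\begin{gathered}
\psi:=\Big(Fy+\zeta,\ \xi+\frac{Fy}{2W}\Big),\\
e_1:=(F,0),\qquad e_2:=\Big(-r,\frac{F}{2W}\Big).
\end{gathered}
\end{equation}
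The right side of (\ref{squares}) is $\psi\cdot\psi$. From (\ref{first}), (\ref{d3}) and (\ref{n1}),
\begin{equation}
e_1\cdot e_1=m,\qquad e_2\cdot e_2=\tfrac12,\qquad e_1\cdot e_2=0 .
\end{equation}
From (\ref{d1}), (\ref{d2}) and (\ref{n2}),
\begin{align}
\psi\cdot e_1&=\M[F^2y+F\zeta]=\av{\Sigma H}-\av{J},\\
\psi\cdot e_2&=\M\Big[F\zeta+\frac{F^2y}{2W}-r\zeta\Big]=\av{J}+\frac{\av{H}}{2}.
\end{align}
Bessel's inequality states that $\psi\cdot\psi\ge(\psi\cdot e_1)^2/m+2(\psi\cdot e_2)^2$. For $c=\av{J}$, this is (\ref{main}).

Now take $J=\Sigma$ and let $V:=\sigma^2-2m$, which is nonnegative by (\ref{TUR}). Then (\ref{main}) reads
\begin{equation}
\av{\delta\Sigma^3}+\Big(m+\frac12\Big)(2m+V)\ge2m^2+\frac{(m+V)^2}{m},
\end{equation}
which simplifies to
\begin{equation}
\label{thirdV}
\av{\delta\Sigma^3}\ge V\Big(\frac{V}{m}-m+\frac32\Big).
\end{equation}
This is (\ref{third}). For $m\le3/2$ its right side is nonnegative. For $m>3/2$ we drop $V^2/m$ and use that $V/(2m+V)^{3/2}$ is largest at $V=4m$:
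\begin{equation}
\gamma\ge-\frac{(m-3/2)V}{(2m+V)^{3/2}}\ge-\sqrt{\frac{2}{27m}}\Big(m-\frac32\Big).
\end{equation}
This proves (\ref{TSR}). Finally, if $\gamma<0$, then $m>3/2$ and $27\gamma^2/2\le(m-3/2)^2/m<m-3/2$, which proves (\ref{cost}).

{\bf \emph{Remarks -}}
The bound (\ref{TSR}) is strictly stronger than (\ref{old}) for every $m>0$. From $x\tanh(x/2)\le x^2/2$ we get $2\sinh(g(m)/2)\ge g(m)\ge\sqrt{2m}$, while the magnitude of (\ref{TSR}) is below $\sqrt{2m/27}$. The allowed range of negative skewness therefore shrinks by a factor of at least $\sqrt{27}$, and by an exponentially large factor as $m\to\infty$.

For instance, at $m=10$ the lower bound moves from about $-148$ to about $-0.73$. An observed skewness $\gamma=-1$ implies $m\ge0.43$ by (\ref{old}) and $m>15$ by (\ref{cost}).

Equation (\ref{third}) also confines negative skewness to a window of Fano factors, $2<\sigma^2/m<m+1/2$. In particular, a steady state that saturates the TUR for $\Sigma$ has $\gamma\ge0$, however much it dissipates.

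The current bound of Ref.~\cite{Salazar2022} requires $J$ to be proportional to $\Sigma$. Relation (\ref{main}) has no such restriction. Its left side equals $\av{\delta\Sigma\,\delta J^2}+(m+1/2)\av{\delta J^2}$, so it bounds the mixed third cumulant of any current in any network.

Projection arguments are a known route to second-order uncertainty relations \cite{Falasco2020,Dechant2021,Dieball2023}. The additional ingredient at third order is (\ref{squares}), which expresses an average with the weight $\Sigma+1/2$, of either sign, as a norm whose projections can be computed.

{\bf \emph{Application to a motor with a dormant state -}}
Take a ring of three states with forward rate $ke^{F/2}$ and backward rate $ke^{-F/2}$, where $F>0$. On the ring alone, $\Sigma/F$ is a difference of independent Poisson variables, and the first three cumulants of $\Sigma$ are
\begin{equation}
\label{ring}
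b:=2ktF\sinh(F/2),\qquad bF\coth(F/2),\qquad bF^2 .
\end{equation}
Attach a dormant state $0$ to the ring state $1$, with $k_{01}=\epsilon(1-\rho)/3$ and $k_{10}=\epsilon\rho$, where $0<\rho<1$. For every $\epsilon>0$, the stationary weight is $\rho$ on the dormant state and $(1-\rho)/3$ on each ring state. The new edge produces no entropy, so $m=(1-\rho)b$.

At fixed $t$ and fixed initial distribution, the moments are continuous in the rates. As $\epsilon\to0$, the raw moments therefore tend to $1-\rho$ times those of the ring. Letting next $F\to0$ at fixed $b$, we obtain from (\ref{ring})
\begin{equation}
\av{\Sigma^2}\to m(b+2),\qquad\av{\Sigma^3}\to m(b^2+6b).
\end{equation}
In this limit $V=m(b-m)$, so every pair $m,V>0$ is reached by a choice of $b$ and $\rho$. The third cumulant is
\begin{equation}
\label{motor}
\av{\delta\Sigma^3}=V\Big(\frac{V}{m}-m+6\Big).
\end{equation}
This is the right side of (\ref{thirdV}) with $6$ in place of $3/2$. The bound (\ref{third}) is thus approached within $9V/2$ for every mean and variance.

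Let $\gamma_*(m)$ be the infimum of the skewness over all the steady states considered here with mean $m$. Choosing $V=4m$ in (\ref{motor}) and using (\ref{TSR}), we find for $m\ge3/2$
\begin{equation}
\label{sandwich}
\frac32-m\ \le\ \sqrt{\frac{27m}{2}}\,\gamma_*(m)\ \le\ 10-m .
\end{equation}
Hence $\gamma_*(m)=-\sqrt{2m/27}+O(m^{-1/2})$.

Since $(m-10)^2/m>m-20$, the motor reaches a skewness below $-s$, for any $s>0$, with $m=20+27s^2/2$. The least dissipation needed for $\gamma\le-s$ therefore lies between $3/2+27s^2/2$ and $20+27s^2/2$. In particular, the coefficient $27/2$ in (\ref{cost}) cannot be increased.

{\bf \emph{Three-point distribution -}}
An intermediate step of Ref.~\cite{Salazar2022} implies $\gamma\ge-3m/\sigma$. Combined with (\ref{TUR}), it gives $\gamma\ge-3\sqrt{m/2}$. This has the right order at large $m$, but its constant is almost eight times too large and it has no threshold.

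No argument that uses only the DFT and $\sigma^2\ge2m$ can close this gap. Consider the distribution on $\{0,\pm a\}$ that obeys (\ref{DFT}) and gives total weight $\lambda$ to $\pm a$. Its moments are
\begin{equation}
m=\lambda a\tanh\frac a2,\quad \av{\Sigma^2}=ma\coth\frac a2,\quad \av{\Sigma^3}=ma^2 .
\end{equation}
Choose $\lambda$ so that $m=a\coth(a/2)-2$. Then $\lambda\le1$, because $a\le\sinh a$, and $\sigma^2=2m$. The third cumulant is $m(a^2-6m-m^2)$.

For $a\to0$ we have $m=a^2/6-a^4/360+O(a^6)$, so $\av{\delta\Sigma^3}\sim-2m^3/5<0$. For $a\to\infty$ we have $\gamma\sim-\sqrt{m/2}$. Both limits violate (\ref{TSR}). These statistics satisfy the DFT and the TUR for $\Sigma$, yet their skewness shows that none of the Markov steady states above produces them.

{\bf \emph{Gaussian case -}}
A particle with constant drift and constant diffusivity on a circle has Gaussian entropy production, with $\sigma^2=2m$ and $\gamma=0$. The same cumulants arise from (\ref{ring}) as $F\to0$. This case saturates (\ref{third}) for every $m$. It saturates (\ref{TSR}) for $m\le3/2$, so $\gamma_*(m)=0$ in that range.

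In the opposite limit $F\to\infty$ at fixed $b$, Eq.~(\ref{ring}) gives $\gamma\sim\sqrt{F/b}$. As under the DFT alone \cite{Salazar2022}, the mean imposes no upper bound on the skewness.

{\bf \emph{Discussion and Conclusions -}}
For Markov steady states, we replaced the exponential bound (\ref{old}) by a bound that is exact for $\av{\Sigma}\le3/2$ and asymptotically exact at large dissipation. The cost of a large negative skewness is logarithmic under the DFT alone, and it becomes quadratic here. The result holds at finite time and needs no knowledge of the network, the rates or the relaxation time. It follows from the relation (\ref{main}), which applies to all currents.

The improvement relies on stationarity and on continuous-time Markov dynamics. For a stroke engine, or any setting where only the DFT is known, (\ref{old}) remains the bound to use. A measured violation of (\ref{TSR}) or (\ref{third}) shows that the data are not the total entropy production of a steady state of the kind treated here.

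We have not determined the best additive constant. By (\ref{TSR}) and (\ref{motor}), the dissipation at which negative skewness first becomes possible lies between $3/2$ and $6$, and its exact value is open.

{\bf \emph{Appendix -}}
We prove (\ref{mom3}) and (\ref{mom2}). The argument uses both a forward and a backward martingale, an idea familiar from Ref.~\cite{Lyons1988}.

\emph{Conditional variances.} The mean of $H$ given the path up to time $u$ is a martingale of finite variation, which changes by $X^+_{ij}$ at a jump $i\to j$. The mean of $H$ given the path from time $u$ onward is such a martingale in reversed time, with jumps $X^-_{ij}$.

Given the state $i$ at time $u$, let $\nu_i^+$ and $\nu^-_i$ be the variances of the parts of $J$ after and before $u$. It follows that $\nu^+_i$ is the conditional mean of the sum of $(X^+)^2$ over later jumps, and $\nu_i^-$ is that of the sum of $(X^-)^2$ over earlier jumps. Conditioning on the final state gives
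\begin{equation}
\label{var}
\av{H^2}=\sum_i\pi_iy_i(t)^2+\int_0^t\dd u\sum_{i\ne j}q_{ij}(X^-_{ij})^2 .
\end{equation}

\emph{Edge integrals.} If $f_\pm''=\pm Ff_\pm'$ on an edge, then
\begin{equation}
\label{quad}
\begin{aligned}
2w\int_0^1f_+\xi_+^2\,\dd z&=[q_{ij}f_+(0)+q_{ji}f_+(1)](X^+)^2,\\
2w\int_0^1f_-\xi_-^2\,\dd z&=[q_{ji}f_-(0)+q_{ij}f_-(1)](X^-)^2 .
\end{aligned}
\end{equation}
For $F\neq0$ it suffices to check $f_\pm=1$ and $f_\pm=e^{\pm Fz}$. Using $\xi_\pm=\xi_\pm(0)e^{\mp Fz}$ and (\ref{ends}), both sides equal $(q_{ij}+q_{ji})(X^\pm)^2$ in the first case and $2w\xi_\pm(0)X^\pm$ in the second. For $F=0$, $f_\pm$ is affine and $\xi_\pm=X^\pm$, so (\ref{quad}) is immediate. Taking $f_-=1$ shows that the last term of (\ref{var}) is $2\I[\xi_-^2]$.

\emph{Proof of (\ref{mom3}).} Write $\Sigma$ as a sum over jumps. Given a jump $i\to j$ at time $u$, the past and the future are independent. Thus
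\begin{multline}
\av{\Sigma H^2}=\int_0^t\dd u\sum_{i\ne j}q_{ij}F_{ij}\\
\times\big[(\beta_i+d_{ij}+\alpha_j-c)^2+\nu_i^-+\nu_j^+\big].
\end{multline}
The term with $\nu^+$ is the mean of a sum over pairs of jumps, with $F$ at the earlier jump and $(X^+)^2$ at the later one. Conditioning on the later jump instead turns it into $\int\dd u\sum q_{ij}B_i(X^+_{ij})^2$. In the same way, the term with $\nu^-$ equals $\int\dd u\sum q_{ij}A_j(X^-_{ij})^2$.

On an oriented edge $(i,j)$, the quantity inside the square is $y_i+X^+$ for the jump $i\to j$ and $y_i-X^-$ for the jump $j\to i$. Let $K:=Fy^2+2y(\xi_++\xi_-)$. By (\ref{ends}), the two directions together contribute
\begin{multline}
\label{contribution}
wFK(0)+[q_{ij}(B_i+F)+q_{ji}B_j](X^+)^2\\
+[q_{ji}(A_i-F)+q_{ij}A_j](X^-)^2 .
\end{multline}
Equation (\ref{edge}) gives $K'=2(\xi_+^2-\xi_-^2)$, so
\begin{equation}
K(0)=\int_0^1\big[K-2(1-z)(\xi_+^2-\xi_-^2)\big]\dd z .
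\end{equation}
It also shows that $f_+=B+F(1-z)$ and $f_-=A-F(1-z)$ satisfy the hypothesis of (\ref{quad}). With these choices, the right sides of (\ref{quad}) are the last two terms of (\ref{contribution}). The parts proportional to $1-z$ cancel, and (\ref{contribution}) becomes
\begin{equation}
w\int_0^1\big(FK+2B\xi_+^2+2A\xi_-^2\big)\dd z .
\end{equation}
Summing over edges and integrating over $u$ gives (\ref{mom3}).

\emph{Proof of (\ref{mom2}).} Let $f$ be as in (\ref{null}). By (\ref{kolmogorov}) and (\ref{ends}), each edge contributes $wf\xi_+|_{z=0}^{z=1}$ to $\sum_i\pi_if_i\dot\alpha_i$ and $wf\xi_-|_{z=0}^{z=1}$ to $\sum_i\pi_if_i\dot\beta_i$. With (\ref{edge}), this gives
\begin{equation}
\label{weak}
\begin{aligned}
\int_0^t\dd u\sum_i\pi_if_i\dot\alpha_i&=\I[(f'-Ff)\xi_+],\\
\int_0^t\dd u\sum_i\pi_if_i\dot\beta_i&=\I[(f'+Ff)\xi_-].
\end{aligned}
\end{equation}
The same formulas hold for $\dot A$ and $\dot B$, with $\xi_+$ replaced by $F+A'$ and $\xi_-$ by $F-B'$.

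Take a smooth function $\Psi(y,A,B)$, with subscripts denoting partial derivatives. Let $\Delta$ be the change of its $\pi$-average over the vertices from $u=0$ to $u=t$. We apply (\ref{weak}) with $f=\Psi_y$, $\Psi_A$ and $\Psi_B$. The terms $F(\Psi_A+\Psi_B-\Psi)'$ drop out by (\ref{null}), leaving
\begin{multline}
\Delta=\I\big[(\Psi_y)'(\xi_++\xi_-)+(\Psi_A)'A'\\
-(\Psi_B)'B'+F^2(\Psi_B-\Psi_A)\big].
\end{multline}
Expanding the derivatives with $y'=\xi_+-\xi_-$ yields
\begin{multline}
\Delta=\I\big[\Psi_{yy}(\xi_+^2-\xi_-^2)+2\Psi_{yA}\xi_+A'+2\Psi_{yB}\xi_-B'\\
+\Psi_{AA}A'^2-\Psi_{BB}B'^2+F^2(\Psi_B-\Psi_A)\big].
\end{multline}

We choose $\Psi=y^2B/W$, which is allowed because $W>0$. Its derivatives are
\begin{equation}
\begin{gathered}
\Psi_{yy}=\frac{2B}{W},\quad\Psi_{yA}=-\frac{2yB}{W^2},\quad\Psi_{yB}=\frac{2yA}{W^2},\\
\Psi_{AA}=\frac{2y^2B}{W^3},\quad\Psi_{BB}=-\frac{2y^2A}{W^3},
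\end{gathered}
\end{equation}
and $\Psi_B-\Psi_A=y^2/W$. Since $B=0$ at $u=0$ and $A=0$ at $u=t$ on the vertices, $\Delta=\sum_i\pi_iy_i(t)^2$. Completing the squares, we obtain
\begin{equation}
\sum_i\pi_iy_i(t)^2=\M[F^2y^2/W+2\zeta^2]-2\I[\xi_-^2].
\end{equation}
Together with (\ref{var}), this proves (\ref{mom2}).

\emph{Diffusions.} Consider a stationary diffusion on a torus, with smooth coefficients and a positive definite diffusion matrix $D(x)$. In terms of its stationary density $\pi$, the generator is $Lf=v\cdot\nabla f+\pi^{-1}\nabla\cdot(\pi D\nabla f)$, where $\nabla\cdot(\pi v)=0$. A current is a Stratonovich integral $J=\int d(x)\circ\dd x$ of a smooth field $d$, and $\Sigma$ corresponds to $d=F:=D^{-1}v$.

We now read a prime as a gradient and the product of two vectors $a_1,a_2$ as $a_1\cdot Da_2$. We set $\I[f]:=\int_0^t\dd u\int\pi f\,\dd x$ and replace sums over $\pi_i$ by integrals. No interpolation is needed, and (\ref{null}) follows from $\nabla\cdot(\pi v)=0$. The Kolmogorov equations are
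\begin{equation}
\begin{aligned}
-\dot\alpha&=v\cdot\xi_++\pi^{-1}\nabla\cdot(\pi D\xi_+),\\
\dot\beta&=v\cdot\xi_--\pi^{-1}\nabla\cdot(\pi D\xi_-),
\end{aligned}
\end{equation}
and integration by parts gives (\ref{weak}).

For $d=F$, both source terms equal $F^2\ge0$. Hence $A$ and $B$ are also the conditional means of the later and earlier parts of the entropic time $\tau:=\int_0^tF^2\dd u$. In particular $A,B\ge0$, and $W>0$ because the transition density is positive. The two martingales have quadratic variation rates $2\xi_\pm^2$. Thus (\ref{var}) holds with last term $2\I[\xi_-^2]$, and the proof of (\ref{mom2}) is unchanged.

For (\ref{mom3}) we use the decomposition $\Sigma=\tau+N$ of Ref.~\cite{Pigolotti2017}, where $N$ is the It\^o integral of $F$ against the noise term of $\dd x$. Conditioning as above gives
\begin{equation}
\av{\tau H^2}=\I[F^2(y^2+\nu^++\nu^-)]=\M[F^2y^2+2W\xi^2].
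\end{equation}
Let $J_u$ be the current accumulated up to time $u$. The mean of $H^2$ given the path up to $u$ is $(J_u+\alpha-c)^2+\nu^+$, and its noise coefficient is $2(J_u+\alpha-c)\xi_++\nabla\nu^+$. The It\^o isometry and (\ref{null}) then give
\begin{equation}
\av{NH^2}=2\I[F(2y\xi_++\nabla\nu^+)]=2\I[Fy(\xi_++\xi_-)].
\end{equation}
The sum of the last two equations is (\ref{mom3}). The rest of the Formalism applies without change.

\end{document}
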